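# The upper tail of the charged polymer energy: a short proof with the exact constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselah proved that in dimension $d\ge3$ the annealed probability that a charged polymer has energy at least $\xi_n$ is $\exp(-(\mathcal Q_2+o(1))\sqrt{\xi_n})$, and that the excess energy sits on sites visited about $\sqrt{\xi_n}$ times. We give a short elementary proof of both statements. The proof also determines $\mathcal Q_2$ for every admissible charge law: it is the cost of building a single pile of monomers.

## 1. Introduction

Let $d\ge3$. Let $S$ be the walk on $\mathbb Z^d$ that stays put with probability $p\in[0,1)$ and otherwise jumps to a uniformly chosen neighbour. We write $P_x$ when $S_0=x$, and $P=P_0$. The charges $\eta,\eta_1,\eta_2,\dots$ are i.i.d. and independent of $S$, with
$$E\eta=0,\qquad E\eta^2=1,\qquad M(\theta):=Ee^{\theta\eta}<\infty\ \text{ for $\theta$ near }0 .$$
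Define
$$l_n(z)=\sum_{k=1}^n\mathbf 1_{\{S_k=z\}},\qquad q_n(z)=\sum_{k=1}^n\eta_k\mathbf 1_{\{S_k=z\}},$$
$$X_n(z)=q_n(z)^2-l_n(z),\qquad X_n=\sum_zX_n(z).$$
Let $\rho=P(S_k=0\text{ for some }k\ge1)\in(0,1)$, and set
$$\theta_*=\inf\{|\theta|:\ \rho M(\theta)>1\}.$$
Then $0<\theta_*<\infty$, because $M(\theta)\to1$ as $\theta\to0$ and $M(\theta)\to\infty$ as $\theta\to\infty$.

**Theorem.** *Suppose that $\xi_n/n^{2/3}\to\infty$ and $\xi_n/n^2\to0$.*

*(a) We have*
$$\lim_{n\to\infty}\frac1{\sqrt{\xi_n}}\log P(X_n\ge\xi_n)=-\theta_* .$$

*(b) Let $\mathcal D_n(A)=\{z:\sqrt{\xi_n}/A<l_n(z)<A\sqrt{\xi_n}\}$. If $M$ is finite everywhere, then for every $\varepsilon>0$,*
$$\lim_{A\to\infty}\limsup_{n\to\infty}\frac1{\sqrt{\xi_n}}\log P\Big(\sum_{z\notin\mathcal D_n(A)}X_n(z)\ge\varepsilon\xi_n\Big)=-\infty .$$

### Previous results

Chen [5] proved central limit theorems and moderate deviations for this model. The main theorem of Asselah [1, Theorem 1.2] states that the limit in (a) exists and equals $-\mathcal Q_2$ for some constant $\mathcal Q_2>0$, and that (b) holds with $\varepsilon=1$. Its hypotheses are:

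- the walk is the lazy one, $p=1/(2d+1)$;
- $\eta$ is symmetric and unimodal, and $Ee^{\lambda|\eta|^\alpha}<\infty$ for some $\lambda>0$ and $\alpha>1$;
- $n^{2/3+\kappa}\le\xi_n\le n^{2-\kappa}$ for some $\kappa>0$ and all large $n$.

These imply our hypotheses. Unit variance is implicit in [1], where $1-\eta^2$ is centred. The monomers there are numbered $0,\dots,n-1$, which makes no difference by translation invariance.

Under the extra assumption that $x\mapsto\log M(\sqrt x)$ is convex, [1, Theorem 1.3] shows that $\mathcal Q_2=\theta_*$. In general the constant is left undetermined.

I know of no proof other than Asselah's. It decomposes the local times into dyadic level sets, and it uses Nagaev's inequalities and the large deviation estimates of [3]. It then moves the piles of monomers into a fixed ball by the path surgery of [2], and concludes by subadditivity.

### What is new

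The proof below needs none of those tools. Beyond elementary probability, it uses only the standard bound
$$P_x(S_k=z)\le Ck^{-d/2}\le Ck^{-3/2}\qquad(k\ge1),\tag{1}$$
which follows from the local central limit theorem [8, Chapter 2].

The main observation is Lemma 2. It bounds $Ee^{\langle f,q_n\rangle}$ uniformly over $\|f\|_2\le\theta<\theta_*$, *wherever the support of $f$ lies*. So piles never have to be moved, and a union bound handles all small sets of sites with the sharp constant. One truncated exponential moment handles the remaining sites. The self-intersection estimate needed for that step has a short proof (Lemma 4).

The result is also stronger. The constant is identified without the convexity assumption, and symmetry, unimodality and the margins $n^{\kappa}$ are dropped. Part (a) also covers the borderline case $\alpha=1$.

Several ingredients are borrowed. Lemma 1 is a discrete form of Khas'minskii's lemma [7]. Weights $e^h-1$ combined with the Green function without its time-zero term, as in Lemma 2, appear in the variational formula of Chen and Mörters [6]. The first estimate of Lemma 3 is due to Asselah and Castell [4], and estimates like Lemma 4(ii) are in [3]. Conditioning on the walk and treating $\|l_n\|_2^2$ as a variance comes from [5], and the single-pile strategy comes from [1]. We prove everything we use from these sources.

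### Notation

Put
$$t=\sqrt{\xi_n},\qquad K=\lceil\sqrt t\,\rceil,\qquad \overline M(\theta)=\max\{M(\theta),M(-\theta)\}.$$
The hypotheses say that $n=o(t^3)$ and $t=o(n)$. The norm and scalar product are those of $\ell^2(\mathbb Z^d)$. Positive constants $c,C$ depend only on the laws of $S$ and $\eta$.

The *cost* of a sequence of events $F_n$ is $-\limsup_n t^{-1}\log P(F_n)$. The cost of a finite union is the least of the costs. A sequence of infinite cost is called *negligible*.

Up to time $n$ the walk stays in $\{-n,\dots,n\}^d$. A nonempty subset of this box is *small* if it has at most $2K$ points. The number of small sets is $e^{O(K\log n)}=e^{o(t)}$.

## 2. Exponential moments

**Lemma 1.** *Let $w:\mathbb Z^d\to[0,\infty)$ and $T\ge1$. If $\sup_xE_x\langle w,l_T\rangle\le\beta<1$, then for every $x$,*
$$E_x\prod_{k=1}^T\big(1+w(S_k)\big)\le\frac1{1-\beta}.$$

*Proof.* Expand the product. The terms of order $j$ contribute
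$$\sum_{1\le k_1<\dots<k_j\le T}E_x\big[w(S_{k_1})\cdots w(S_{k_j})\big].$$
Sum over $k_j$, then over $k_{j-1}$, and so on, using the Markov property each time. The result is at most $\beta^j$. ∎

**Lemma 2.** *If $0<\theta<\theta_*$, there is $C_\theta<\infty$ such that $Ee^{\langle f,q_n\rangle}\le C_\theta$ for all $n$ and all $f:\mathbb Z^d\to\mathbb R$ with $\|f\|\le\theta$.*

*Proof.* Let $h(x)=P_x(S_k=0\text{ for some }k\ge1)$. By symmetry, $h$ takes the same value $\gamma$ at all neighbours of $0$. A walk from $x\ne0$ can reach $0$ only through a neighbour, so $h(x)\le\gamma$. Also $\rho=h(0)=p+(1-p)\gamma\ge\gamma$. Hence, for all $x,z$,
$$E_xl_n(z)\le\frac{h(x-z)}{1-\rho}\le\frac{\rho}{1-\rho}.\tag{2}$$

Put $w(z)=M(f(z))-1\ge0$. Integrating out the charges gives
$$Ee^{\langle f,q_n\rangle}=E\prod_{k=1}^n\big(1+w(S_k)\big).$$
By Taylor's formula,
$$M(s)-1=s^2\psi(s),\qquad\text{where }\ \psi(s)=\int_0^1(1-u)\,E[\eta^2e^{us\eta}]\,du .$$
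The function $\psi$ is convex, so its maximum on $[-\theta,\theta]$ is attained at an endpoint. Therefore
$$\sum_zw(z)\le\|f\|^2\max\{\psi(\theta),\psi(-\theta)\}\le\overline M(\theta)-1.\tag{3}$$
Finally, $\overline M(\theta)<1/\rho$, because $M$ is convex, $M\le1/\rho$ on $(-\theta_*,\theta_*)$, and $M(0)<1/\rho$. By (2) and (3), Lemma 1 applies with $\beta=\frac\rho{1-\rho}(\overline M(\theta)-1)<1$. ∎

**Lemma 3.** *There is $c>0$ such that $E_xe^{cV}\le4$ for all $x$, all $T\ge1$, and each of the variables*
$$V=\frac{\langle\mathbf 1_\Lambda,l_T\rangle}{|\Lambda|^{2/3}},\qquad V=\frac{\langle u,l_T\rangle}{T^{1/4}},\qquad V=\frac{\|l_T\|^2}{T}.$$
*Here $\Lambda$ is any finite nonempty set, and $u\ge0$ is any function with $\|u\|\le1$.*

*Proof.* By (1),
$$E_x\langle\mathbf 1_\Lambda,l_T\rangle\le\sum_{k\ge1}\min\{1,C|\Lambda|k^{-3/2}\}\le C|\Lambda|^{2/3},$$
$$E_x\langle u,l_T\rangle\le\sum_{k=1}^T\big(E_x[u(S_k)^2]\big)^{1/2}\le C\sum_{k=1}^Tk^{-3/4}\le CT^{1/4}.$$
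So the first two variables have the form $V=\langle v,l_T\rangle$, with $0\le v\le1$ and $\sup_xE_xV\le C$. For $c\le1$ we have $e^{cv}\le1+2cv$. Lemma 1 with $w=2cv$ now gives $E_xe^{cV}\le2$ when $c$ is small.

For the third variable, write $\|l_T\|^2=T+2\sum_{i=1}^TN_i$, where $N_i=\#\{k\in(i,T]:S_k=S_i\}$. Each $N_i$ has the law of $l_{T-i}(0)$ under $P$, so $E_xe^{cN_i}\le2$ by the first case. By Jensen's inequality,
$$E_xe^{c\|l_T\|^2/(2T)}\le e^{c/2}\,\frac1T\sum_{i=1}^TE_xe^{cN_i}\le4 .$$
Replace $c$ by $c/2$. ∎

## 3. Discarding most sites

**Lemma 4.** *For every $\delta>0$, the following events are negligible:*

*(i) at least $K$ sites have $l_n(z)>\delta t$;*

*(ii) $\|l_n\|^2>\delta t^3$.*

*Proof.* (i) On this event, some small set $\Lambda$ with $K$ points has $\langle\mathbf 1_\Lambda,l_n\rangle>K\delta t$. By Lemma 3 and a union bound, the probability is at most $e^{o(t)}e^{-c\delta K^{1/3}t}$.

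(ii) Fix $\kappa>0$. Cut time into $m=\lceil\kappa t\rceil$ blocks of length $T=\lceil n/m\rceil$, and note that $T=o(t^2)$. For $0\le j<m$, let $b_j=l_{(j+1)T}-l_{jT}$ and $u_j=l_{jT}/\|l_{jT}\|$, with $u_0=0$. Put
$$D=\sum_j\|b_j\|^2,\qquad B=\sum_j\langle u_j,b_j\rangle .$$
Expanding the square,
$$\|l_{mT}\|^2=D+2\sum_j\|l_{jT}\|\langle u_j,b_j\rangle\le D+2\|l_{mT}\|B\le D+\tfrac12\|l_{mT}\|^2+2B^2 .$$
Hence $\|l_n\|^2\le\|l_{mT}\|^2\le2D+4B^2$.

Given the walk up to time $jT$, the vector $u_j$ is fixed, and $b_j$ has the law of $l_T$ under $P_{S_{jT}}$. Applying Lemma 3 block by block gives
$$Ee^{cD/T}\le4^m,\qquad Ee^{cB/T^{1/4}}\le4^m .$$
So, outside an event of probability at most $2\cdot4^me^{-3m}\le2e^{-\kappa t}$, we have $D\le3mT/c$ and $B\le3mT^{1/4}/c$. In that case
$$\|l_n\|^2\le C\big(mT+m^2\sqrt T\big)=o(t^3).$$
Thus the event (ii) has cost at least $\kappa$, and $\kappa$ is arbitrary. ∎

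**Lemma 5.** *Fix $\varepsilon,\delta>0$. Let $\mathcal L\subset\{z:l_n(z)\le\delta t\}$ be a set determined by the walk, and put*
$$R(\mathcal L)=\sum_{z\in\mathcal L}\Big(q_n(z)^2\,\mathbf 1_{\{|q_n(z)|\le\delta t\}}-l_n(z)\Big).$$
*Then the event $\{R(\mathcal L)\ge\varepsilon t^2\}$ has cost at least $c\varepsilon/\delta$.*

*Proof.* Write $P^S,E^S$ for conditioning on the walk. Under $P^S$ the $q_n(z)$ are independent, and $q_n(z)$ is a sum of $l_n(z)$ charges. Fix a visited site $z\in\mathcal L$, and write
$$r=\delta t,\quad l=l_n(z),\quad q=q_n(z),\quad Y=q^2\mathbf 1_{\{|q|\le r\}},\quad U=\min\{q^2/l,\,|q|\}.$$

First, $U$ has an exponential tail, uniformly in $l$. Choose $a\in(0,\frac12]$ such that $M(s)\le e^{s^2}$ for $|s|\le a$. Given $u>0$, put $x=\max\{\sqrt{lu},u\}$ and $s=au/x\le a$. Chernoff's bound gives
$$P^S(U\ge u)=P^S(|q|\ge x)\le2e^{ls^2-sx}\le2e^{a^2u-au}\le2e^{-au/2}.$$

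Since $1\le l\le r$, we have $Y/r\le U$ and $Y\le l(U+U^2)$. Also $E^SY\le l$. Take $b=a/4$, and use $e^y\le1+y+y^2e^y$ for $y\ge0$:
$$E^Se^{bY/r}\le1+\frac{bl}r+\frac{b^2l^2}{r^2}E^S\big[(U+U^2)^2e^{bU}\big]\le\exp\Big(\frac{bl}r+\frac{Cl^2}{r^2}\Big).$$
Multiplying over $z\in\mathcal L$ and applying Markov's inequality,
$$P^S\big(R(\mathcal L)\ge\varepsilon t^2\big)\le\exp\Big(-\frac{b\varepsilon t}\delta+\frac{C\|l_n\|^2}{\delta^2t^2}\Big).$$
By Lemma 4(ii), the second term in the exponent is at most $b\varepsilon t/(2\delta)$ outside a negligible event. ∎

## 4. Proof of the Theorem

### Upper bound in (a)

Fix $\theta\in(0,\theta_*)$ and $\varepsilon\in(0,1)$. Let $G$ be the event that some small set $\Lambda$ satisfies
$$\sum_{z\in\Lambda}q_n(z)^2\ge(1-\varepsilon)t^2 .$$
For each small $\Lambda$, choose an $\varepsilon$-net of the unit sphere of $\mathbb R^\Lambda$ with at most $(3/\varepsilon)^{2K}$ points. (A maximal $\varepsilon$-separated set will do, by comparing volumes.) Altogether this gives $e^{o(t)}$ deterministic unit vectors. On $G$, one of these vectors $u$ satisfies
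$$\langle u,q_n\rangle\ge(1-\varepsilon)\|q_n\mathbf 1_\Lambda\|\ge(1-\varepsilon)^2t .$$
By Lemma 2 with $f=\theta u$ and a union bound, $G$ has cost at least $(1-\varepsilon)^2\theta$.

Take $\mathcal L=\{z:l_n(z)\le\delta t\}$, with $\delta$ so small that the cost in Lemma 5 is at least $\theta$. By that lemma and Lemma 4(i), outside an event of cost at least $\theta$ we have
$$R(\mathcal L)<\varepsilon t^2\qquad\text{and}\qquad\#\{z:l_n(z)>\delta t\}<K.\tag{4}$$
For large $n$, (4) and $X_n\ge t^2$ together imply $G$. There are two cases.

- If at least $K$ sites have $|q_n(z)|>\delta t$, let $\Lambda$ consist of $K$ of them. Then $\sum_{z\in\Lambda}q_n(z)^2\ge K\delta^2t^2\ge t^2$.
- Otherwise, $\Lambda=\{z:l_n(z)>\delta t\text{ or }|q_n(z)|>\delta t\}$ has at most $2K$ points, and $\sum_{z\in\Lambda}q_n(z)^2\ge X_n-R(\mathcal L)\ge(1-\varepsilon)t^2$.

So $\{X_n\ge t^2\}$ has cost at least $(1-\varepsilon)^2\theta$. Let $\varepsilon\downarrow0$ and $\theta\uparrow\theta_*$.

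### Lower bound in (a)

Fix $\varepsilon>0$ and $\theta$ with $\rho M(\theta)>1$. Changing the sign of all charges does not affect $X_n$, so we may assume $\theta>0$. Let $\tau$ be the first return time to $0$. By monotone convergence, there is $L$ such that
$$\rho_L:=P(\tau\le L)\quad\text{and}\quad M_L:=E[e^{\theta\eta};|\eta|\le L]\quad\text{satisfy}\quad\rho_LM_L>1 .$$

*The charges.* Tilt the law of $\eta$ by the density $M_L^{-1}e^{\theta\eta}\mathbf 1_{\{|\eta|\le L\}}$, and write $\tilde E$ for the tilted expectation. The mean $\mu=\tilde E\eta$ is positive, since $e^{-\theta\mu}\le\tilde Ee^{-\theta\eta}\le1/M_L<1$. Let $N=\lceil(1+2\varepsilon)t/\mu\rceil$.

Call $N$ charges *good* if they all lie in $[-L,L]$ and their sum lies in $[(1+\varepsilon)t,(1+3\varepsilon)t]$. By the law of large numbers, $N$ independent tilted charges are good with probability tending to $1$. Undoing the tilt, $N$ original charges are good with probability at least $\frac12M_L^Ne^{-\theta(1+3\varepsilon)t}$ for large $n$.

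*The walk.* Let $W=\{l_n(0)=N,\ \|l_n\|^2\le t^3\}$. With probability $(1-\rho)\rho_L^N$, the walk makes $N$ excursions from $0$ of length at most $L$ and then never returns. For large $n$ this forces $l_n(0)=N$, because $NL=o(n)$. Since $N=O(t)$, Lemma 4(ii) gives $P(W)\ge\frac12(1-\rho)\rho_L^N$ for large $n$.

*Combining the two.* Condition on a walk in $W$. If the charges at $0$ are good and $n$ is large, then
$$X_n(0)\ge(1+\varepsilon)^2t^2-N\ge(1+\varepsilon)t^2 .$$
The sum $\sum_{z\ne0}X_n(z)$ is centred and independent of these charges. Its variance is at most $\sum_zE^S[q_n(z)^4]\le C\|l_n\|^2\le Ct^3$. By Chebyshev's inequality, for large $n$ it is at least $-\varepsilon t^2$ with probability at least $\frac12$. Hence
$$P(X_n\ge t^2)\ge\tfrac{1-\rho}8(\rho_LM_L)^Ne^{-\theta(1+3\varepsilon)t}\ge\tfrac{1-\rho}8e^{-\theta(1+3\varepsilon)t}.$$
Let $n\to\infty$, then $\varepsilon\downarrow0$, and take the infimum over $|\theta|$. This proves (a).

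### Proof of (b)

Fix $\delta,\theta>0$ and $A\ge1/\delta$, and take $\mathcal L=\{z:l_n(z)\le t/A\}$. The sum in (b) equals $R(\mathcal L)$ unless one of the following events occurs.

- Some site has $l_n(z)\ge At$. By Lemma 3 with $|\Lambda|=1$ and a union bound over the box, this has cost at least $cA$.
- Some $z\in\mathcal L$ has $|q_n(z)|>\delta t$. By Chernoff's bound given the walk, this has probability at most $2n\,\overline M(\theta)^{t/A}e^{-\theta\delta t}$.

By Lemma 5, the event in (b) therefore has cost at least
$$\min\Big\{cA,\ \ \theta\delta-\frac{\log\overline M(\theta)}A,\ \ \frac{c\varepsilon}\delta\Big\}.$$
Let $A\to\infty$, then $\theta\to\infty$, and then $\delta\downarrow0$. This completes the proof of the Theorem. ∎

## 5. Two complements

This section is not needed for the Theorem. It covers two side remarks made in [1].

### The pair energy

*The Theorem also holds with $X_n(z)$ replaced by $H_n(z)=\sum_{1\le i\ne j\le n}\eta_i\eta_j\mathbf 1_{\{S_i=S_j=z\}}$.*

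We have $H_n(z)-X_n(z)=\sum_{k\le n:\,S_k=z}(1-\eta_k^2)$. For $\lambda\ge0$, the inequality $e^{-y}\le1-y+y^2/2$ $(y\ge0)$ gives $Ee^{\lambda(1-\eta^2)}\le e^{C\lambda^2}$. Now sum $H_n(z)-X_n(z)$ over any set of sites determined by the walk. By Chernoff's bound, the sum exceeds $\varepsilon t^2$ with probability at most $e^{-c\varepsilon^2t^4/n}$, which is negligible. This transfers the upper bound and (b).

The proof of the lower bound applies as it stands. Good charges give $H_n(0)\ge(1+\varepsilon)^2t^2-NL^2$. Given the walk, each $H_n(z)$ is centred with variance at most $2l_n(z)^2$.

### Other walks

Let $S$ be any symmetric walk with bounded steps that generate $\mathbb Z^d$. Then (2) may fail, but (1) holds. Lemmas 1, 3, 4, 5 and part (b) are unchanged once the box is enlarged by a constant factor. *Part (a) holds with $\theta_*$ replaced by*
$$\Theta=\inf\{\|f\|:Z_m(f)>1\text{ for some }m\},\qquad Z_m(f)=E[e^{\langle f,q_m\rangle};S_m=0].$$

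*The constant.* We have $Z_2(s\mathbf 1_{\{0\}})\ge M(s)P(S_2=0)$. Hence $\Theta<\infty$, and $M(s)\le C$ for $|s|<\Theta$. If $\|f\|$ is small, then $M(f(z))-1\le f(z)^2$. Since $E_xl_n(z)\le C$, Lemma 1 then gives $Z_m(f)^j\le Z_{jm}(f)\le2$ for all $j$ and $m$. So $Z_m(f)\le1$, and $\Theta>0$.

*Upper bound.* Let $\|f\|<\Theta$ and $g(x)=E[e^{\langle f,q_n\rangle};S_n=x]$. Reversing the second half of a loop of length $2n$ gives
$$1\ge Z_{2n}(f)=\sum_xg(x)^2\,\frac{M(f(0))}{M(f(x))}.$$
Thus $g\le C$, and $Ee^{\langle f,q_n\rangle}\le Cn^d=e^{o(t)}$. This replaces Lemma 2 in Section 4.

*Lower bound.* Suppose $Z_m(f)>1$. Choose $L$ so that the expectation defining $Z_m(f)$ still exceeds $1$ when restricted to $\{\max_{k\le m}|\eta_k|\le L\}$. Use this restricted integrand, normalised, to tilt a block of $m$ steps and charges. As before, the tilted mean $\mu$ of $\langle f,q_m\rangle$ is positive.

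Tilt the first $N=\lceil(1+2\varepsilon)\|f\|t/\mu\rceil$ blocks in this way, and put $s=Nm$ and $q'=q_n-q_s$. Then
$$X_n=\|q_s\|^2-s+2\langle q_s,q'\rangle+\big(\|q'\|^2-(n-s)\big).$$
Under the tilted law $\|q_s\|\le Ls$. The last two terms therefore have second moments at most $C(Ls)^2$ and $CE\|l_n\|^2\le Cn$, and both are $o(t^4)$. By the law of large numbers and $\|q_s\|\ge\langle f,q_s\rangle/\|f\|$, the event
$$\Big\{(1+\varepsilon)t\le\frac{\langle f,q_s\rangle}{\|f\|}\le(1+3\varepsilon)t,\quad X_n\ge t^2\Big\}$$
has tilted probability tending to $1$. The density of the tilt is at most $e^{\langle f,q_s\rangle}$. Hence $P(X_n\ge t^2)\ge\frac12e^{-(1+3\varepsilon)\|f\|t}$ for large $n$, as required.
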